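# A short proof of the Guan–Phong theorems on partial Legendre transforms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guan and Phong proved that the partial Legendre transform preserves ellipticity and computed the transform of the Monge–Ampère equation. They deduced estimates of all orders, uniform in $\varepsilon$, for $u_{tt}(1+u_{xx})-u_{xt}^2=\varepsilon$. We give short proofs of these results using only calculus and the weak maximum principle. The transformation theorem follows from one identity between the two Hessians. The estimates need no constant rank argument, no barriers and no nonlinear $C^2$ estimate. They use the optimal number of derivatives of the data.

## 1. The theorems

Let $X=(\mathbb R/\mathbb Z)^n$, and let $I$ be $(0,1)$ or $[0,1]$. We regard functions on $X\times I$ as functions of $(x,t)\in\mathbb R^n\times I$ that are periodic in $x$. The gradient $D$ and the Hessian $D^2$ are taken in all $n+1$ variables. We write $1$ for an identity matrix, and
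$$E=\operatorname{diag}(1,\dots,1,0).$$
The norm $\|\cdot\|_{C^k}$ is the largest sup norm of a derivative of order at most $k$.

Call $u\in C^2(X\times I)$ *admissible* if $1+D_x^2u>0$. Its *partial Legendre transform*, normalized as in [GP1], is
$$u^*(y,t)=\max_{x\in\mathbb R^n}\Big\{-u(x,t)-\tfrac12|x-y|^2\Big\}.\tag{1}$$

Let $F$ be a $C^1$ function on an open set of symmetric matrices. Its symbol at $A$ is $\sigma_F(\xi)=dF_A(\xi\xi^T)$. It is *elliptic* at $A$ if $\sigma_F(\xi)>0$ for all $\xi\ne0$.

**Theorem 1.** *Let $u$ be admissible and let $f=u^*$.*

*(a) The equation $F(D^2u)=0$ is equivalent to $G(D^2f)=0$, where*
$$G(B)=-F\big(-B(1+EB)^{-1}\big).$$
*At corresponding points, $G$ is elliptic at $D^2f$ if and only if $F$ is elliptic at $D^2u$.*

*(b) The equation $\det(D^2u+E)=K$ is equivalent to*
$$f_{tt}+K\det(1+D_y^2f)=0.$$
*If $K$ is not constant, it is evaluated at the corresponding point $(y+D_yf,t)$.*

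**Theorem 2.** *Let $n=1$ and $0<\varepsilon\le1$. Let $u^0,u^1\in C^\infty(X)$ satisfy $1+u^i_{xx}\ge\lambda>0$. Let $u\in C^\infty(X\times[0,1])$ solve*
$$u_{tt}(1+u_{xx})-u_{xt}^2=\varepsilon,\qquad D^2u+E\ge0,\qquad u(\cdot,i)=u^i\quad(i=0,1).\tag{2}$$
*Then $1+u_{xx}\ge\lambda$, and for every $N\ge1$,*
$$\|u\|_{C^N(X\times[0,1])}\le C_N,$$
*where $C_N$ depends only on $N$, $\lambda$ and the $C^{N+1}$ norms of $u^0,u^1$. In particular, $C_N$ is independent of $\varepsilon$.*

These are Theorems 1 and 2 of [GP1], with an unspecified number $M(N)$ of derivatives of the data replaced by $N+1$.

The proof in [GP1] also assumes $\varepsilon<1$. Some upper bound is necessary, since $u_{tt}\ge\varepsilon$ at a maximum point of $u(\cdot,t)$. Any other fixed upper bound works in the same way.

### Previous work

Theorem 1(b) is due to D. Guan [Gd] when $K=0$. Its differentiated form was obtained by P. Guan [Gp] for $n=1$ and by Rios, Sawyer and Wheeden [RSW] for all $n$. In two variables the transform is a classical tool; see [L] for its use in interior estimates.

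Guan and Phong prove Theorem 1(a) by computing and varying each block of the Hessian, and then completing a square in the symbol. It can also be deduced from a later formula of Pascoe and Tully-Doyle [PT, Proposition 2.2] for the derivative of the principal pivot transform. They obtain that formula from a block computation with complex matrices and a limit. It is equivalent to (7) below. For the full Legendre transform, see also [SY, §2.3].

The only proof of Theorem 2 that I know is the original one.

### What is new

For Theorem 1, we use the fact that $-u^*$ is the Moreau envelope [M] of $u$ in the $x$ variables. The familiar Hessian formula for a Moreau envelope (see [LS]) has the partial version
$$A+B+AEB=0,\qquad A=D^2u,\quad B=D^2u^*.$$
Differentiating this identity gives (a), and factoring it gives (b).

For Theorem 2, we keep the idea of [GP1] of passing to a linear equation and applying the maximum principle to derivatives of its solution. The other four ingredients of that proof are removed.

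| Task | In [GP1] | Here |
|---|---|---|
| Lower bound for $1+u_{xx}$ | Constant rank argument with the strong maximum principle, from [GP2] | $1/(1+u_{xx})$ solves the linear equation |
| Derivatives in $t$ | Boundary barriers | Mean value theorem |
| Uniform $C^2$ bound | Quoted from Caffarelli–Nirenberg–Spruck [CNS] | Not needed as an input |
| Return from $f$ to $u$ | Separate inductions for spatial, mixed and higher time derivatives | The transform is an involution, so one chain rule estimate works in both directions |

Sections 2–4 contain the complete proofs. Section 5 is a supplement. It shows that the smooth solution of (2) exists and is unique, again without nonlinear theory, and that $N+1$ cannot be replaced by $N$ when $N\ge2$.

## 2. The transform

Let $u$ be admissible and let $f=u^*$, which is periodic by (1). The function of $x$ in braces in (1) is strictly concave and tends to $-\infty$. So it has exactly one critical point, its maximum, determined by $y=x+D_xu$. Hence
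$$z=(x,t)\longmapsto\zeta=(y,t)=z+E\,Du(z)$$
is a bijection of $\mathbb R^n\times I$. Its Jacobian matrix $J=1+E\,D^2u$ is block triangular, with $\det J=\det(1+D_x^2u)>0$. It is therefore a diffeomorphism.

We have $u(z)+f(\zeta)=-\frac12|z-\zeta|^2$. Differentiating and using $y-x=D_xu$ gives $df=-D_xu\cdot dy-u_t\,dt$, that is,
$$Df(\zeta)=-Du(z).\tag{3}$$
In particular, $f$ is as smooth as $u$.

Put $A=D^2u(z)$ and $B=D^2f(\zeta)$. Differentiating (3) gives $B(1+EA)=-A$. After transposition this is
$$\boxed{A+B+AEB=0.}\tag{4}$$
Multiplying on the left by $E$, we get
$$(1+EA)(1+EB)=1.\tag{5}$$
The upper left block of (5) reads
$$1+D_y^2f=(1+D_x^2u)^{-1},\tag{6}$$
so $f$ is admissible. By (3), $z=\zeta+E\,Df(\zeta)$. The relations between $(u,z)$ and $(f,\zeta)$ are thus symmetric, and $f^*=u$.

**Lemma.** *If $u$ is smooth and $1+D_x^2u\ge\mu>0$, then $\|u^*\|_{C^k}$ is bounded in terms of $n$, $k$, $\mu$ and $\|u\|_{C^k}$.*

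*Proof.* By (1), $|f|\le\sup|u|$. Differentiate (3) repeatedly using the chain rule $D_\zeta=(J^T)^{-1}D_z$. By Cramer's rule, the entries of $J^{-1}$ are polynomials in $D^2u$ and $1/\det J$. So each derivative of $f$ of order $j\ge1$ is a universal polynomial in $1/\det J$ and the derivatives of $u$ of order at most $j$. Finally, $\det J\ge\mu^n$. ∎

Everything in this section applies in particular to functions independent of $t$.

## 3. Proof of Theorem 1

**(a)** For any symmetric $B$ with $1+EB$ invertible, (4) has the unique solution $A=-B(1+EB)^{-1}$. This matrix is symmetric because $(1+BE)B=B(1+EB)$. Thus $G(D^2f)=-F(D^2u)$, and the two equations are equivalent.

Now vary $B$ in a symmetric direction $\dot B$. Differentiating (4) gives $\dot A(1+EB)+(1+AE)\dot B=0$. By (5), this says
$$\dot A=-J^T\dot B\,J,\qquad J=1+EA.\tag{7}$$
Taking $\dot B=\xi\xi^T$, we obtain
$$\sigma_G(\xi)=\sigma_F(J^T\xi).$$
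Since $J$ is invertible, (a) follows.

**(b)** By (4) and $E^2=E$,
$$(A+E)(1+EB)=E-(1-E)B=\begin{pmatrix}1&0\\-(D_yf_t)^T&-f_{tt}\end{pmatrix}.$$
Taking determinants gives
$$\det(D^2u+E)\,\det(1+D_y^2f)=-f_{tt}.$$
Since $\det(1+D_y^2f)>0$, (b) follows. ∎

The proof of (a) also covers operators $F(z,u,Du,D^2u)$. The additional substitutions $z=\zeta+E\,Df$, $u=-f-\frac12|D_yf|^2$ and $Du=-Df$ contain no second derivatives, so they do not affect the symbol computation.

## 4. Proof of Theorem 2

Let $L=\partial_t^2+\varepsilon\partial_y^2$. We use two elementary facts.

* **Weak maximum principle.** A smooth solution of $Lg=0$ on $X\times[0,1]$ attains its maximum and minimum on the boundary. Indeed, for $\delta>0$ we have $L(\pm g+\delta t^2)>0$, so $\pm g+\delta t^2$ has no interior maximum. Now let $\delta\to0$.

* **Landau's inequality.** For $g\in C^2[0,1]$,
$$\sup|g'|\le2\sup|g|+\sup|g''|.\tag{8}$$
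Indeed, $g'$ equals $g(1)-g(0)$ at some point, and it varies by at most $\sup|g''|$.

By (2), $1+u_{xx}$ is nonnegative and cannot vanish, so $u$ is admissible. Put
$$f=u^*,\qquad h=f-\tfrac{\varepsilon}{2}\,t(1-t).$$
Theorem 1(b) gives $f_{tt}+\varepsilon(1+f_{yy})=0$, that is, $Lh=0$. The boundary values of $h$ are $f^i=(u^i)^*$. By the Lemma, $\|f^i\|_{C^{N+1}}\le R$, where $R$ depends only on $N$, $\lambda$ and the $C^{N+1}$ norms of the data.

*Convexity.* Let $\Lambda=1+\max_i\|u^i\|_{C^2}$. The function $1+f_{yy}=1+h_{yy}$ is annihilated by $L$, and by (6) it equals $1/(1+u_{xx})$. The maximum principle gives
$$\frac1\Lambda\le1+f_{yy}=\frac1{1+u_{xx}}\le\frac1\lambda.\tag{9}$$

*Derivatives.* Each $\partial_y^mh$ is annihilated by $L$, so $|\partial_y^mh|\le R$ for $m\le N+1$. The equation then gives
$$|\partial_y^a\partial_t^{2j}h|=\varepsilon^j\,|\partial_y^{a+2j}h|\le R\qquad(a+2j\le N+1).$$
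Applying (8) in the variable $t$, we get
$$|\partial_y^a\partial_t^{2j+1}h|\le3R\qquad(a+2j+1\le N).$$
Hence $\|f\|_{C^N}\le3R+1$.

By (9), the Lemma applies to $f$ with $\mu=1/\Lambda$. It gives the required bound for $u=f^*$. ∎

## 5. Supplement

### Existence and uniqueness

**Proposition 3.** *For data as in Theorem 2 and any $\varepsilon>0$, problem (2) has exactly one solution in $C^2(X\times(0,1))\cap C^0(X\times[0,1])$. This solution is smooth up to the boundary.*

*Proof.* Let $f^i=(u^i)^*$ and $a_k=2\pi|k|\sqrt\varepsilon$. Put $S_0(t)=t$, and $S_k(t)=\sinh(a_kt)/\sinh a_k$ for $k\ne0$. Define
$$h(y,t)=\sum_{k\in\mathbb Z}\Big(\widehat{f^0}(k)\,S_k(1-t)+\widehat{f^1}(k)\,S_k(t)\Big)e^{2\pi\mathrm iky}.\tag{10}$$
The Fourier coefficients decay rapidly, and $|S_k^{(j)}|\le a_k^j\coth a_1$ on $[0,1]$ for $k\neq0$. So $h$ is smooth on $X\times[0,1]$, satisfies $Lh=0$, and has boundary values $f^i$.

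By the maximum principle, $1+h_{yy}>0$. Thus $f=h+\frac\varepsilon2t(1-t)$ is admissible. The function $u=f^*$ is smooth and admissible, and it has boundary values $u^i$. By Theorem 1(b), $\det(D^2u+E)=\varepsilon$. Together with $1+u_{xx}>0$, this gives $D^2u+E>0$.

For uniqueness, let $u,v$ be solutions and let $\delta>0$. At an interior maximum of $u-v-\delta t(1-t)$ we would have
$$D^2v+E\ \ge\ D^2u+E+\operatorname{diag}(0,2\delta)\ \ge\ 0.$$
Taking determinants gives $\varepsilon\ge\varepsilon+2\delta(1+u_{xx})>\varepsilon$, which is impossible. So $u-v\le\delta t(1-t)$. Let $\delta\to0$, and then exchange $u$ and $v$. ∎

### Optimality of $N+1$

**Proposition 4.** *Fix $N\ge2$ and $\varepsilon\in(0,1]$. For solutions of (2), $\|u\|_{C^N}$ cannot be bounded in terms of $\lambda$ and the $C^N$ norms of the data.*

*Proof.* Let $\phi_m$ be the trigonometric polynomial of mean zero with
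$$\phi_m^{(N)}(y)=c\sum_{k=1}^m\frac{\sin2\pi ky}{k}.$$
These sums are bounded uniformly in $m$ and $y$ [Z, Chapter II]. So we can fix $c>0$ such that $\|\phi_m\|_{C^N}\le\frac12$ for all $m$.

Take $u^0=u^1=\phi_m^*$. These data are bounded in $C^N$ by the Lemma, and they satisfy $1+u^i_{xx}\ge\frac23$ by (6). By (9), the solutions satisfy $1+u_{xx}\ge\frac23$. If the solutions were bounded in $C^N$, the Lemma would show that their transforms $f$ are too. But (10) gives
$$\partial_y^{N-1}\partial_tf(0,0)=c\sqrt\varepsilon\,\sum_{k=1}^m\frac{\tanh(\pi k\sqrt\varepsilon)}{k},$$
which tends to infinity with $m$. ∎
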